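\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{situation}[lem]{Situation}
\newtheorem{example}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{pg}[lem]{}
\newtheorem*{remarks*}{Remarks}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Coordinatization theorems for matroids with few hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A simple matroid has at least as many hyperplanes as points. We prove an inverse theorem for this inequality. For every rank there is a $c>0$ such that a matroid with $n$ points and at most $n^{1+c}$ hyperplanes becomes, after at most $n^{1-c}$ points are deleted, a direct sum of matroids of rank at most $3$ and dense subsets of projective geometries over finite fields. No representability, regularity or local projectivity is assumed. The fields are built from central collineations that may be defined on only a small fraction of the points.

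We deduce a stable form of the classical characterization of modular matroids, and a dichotomy in the style of Beck for arbitrary matroids of rank at least $4$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The number $W(M)$ of hyperplanes of a matroid $M$ usually says very little about $M$. The classical exception occurs when this number is as small as it can be. If $M$ is simple and has $n$ points then $W(M)\geq n$, by work of de Bruijn--Erd\H{o}s \cite{dBE}, Motzkin \cite{Motzkin}, Basterfield--Kelly \cite{BK} and Greene \cite{Greene}, and equality holds only if $M$ is modular. By the theorem of Veblen and Young, $M$ is then a direct sum of points, lines, projective planes, and projective geometries over finite fields \cite[\S6.9]{Oxley}. Thus one numerical equality produces a field.

We solve the corresponding inverse problem, which is to describe the matroids with at most $2n$, or $Kn$, or even $n^{1+c}$ hyperplanes. Three bodies of work bear on it. The first sharpens and extends the inequality; see Dowling--Wilson \cite{DW}, Braden--Huh--Matherne--Proudfoot--Wang \cite{BHMPW} and, for near equality in rank $3$, Metsch \cite{Metsch}. The second consists of embedding theorems, such as those of Kantor \cite{Kantor}, Kahn \cite{Kahn} and Frank \cite{Frank}, which assume exact local structure, for instance that the contraction at every point is a projective geometry. The third begins with Beck's theorem \cite{Beck} that a nondegenerate real point set spans many hyperplanes, which was refined by Do \cite{Do}, Lund \cite{Lund} and Campbell--Kroeker--Lund \cite{CKL}. Do \cite[\S6]{Do} raises the matroid version and points to finite fields as the reason to expect it to fail. To our knowledge, no structure theorem was known in rank at least $4$ even under the assumption $W(M)\leq(1+\epsilon)n$, for a small fixed $\epsilon$.

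Our main result says that, outside rank $3$, finite fields account for all of the nearly extremal examples.

\begin{mainthm}
For every $r$ there is a $c>0$ with the following property. Let $M$ be a simple matroid of rank $r$ with $n$ points and at most $n^{1+c}$ hyperplanes.
\begin{enumerate}
\item[\bf A.] There is a set $Z$ of at most $n^{1-c}$ points and a decomposition
$$M\setminus Z=M_1\oplus\cdots\oplus M_m$$
in which each $M_i$ of rank $r_i\geq4$ is a restriction of a finite projective geometry $\PG(r_i-1,q_i)$ and spans all but at most $n^{1-c}$ of the hyperplanes of that geometry.
\item[\bf B.] Suppose that $r\geq4$, that $n$ is large in terms of $r$, and that no hyperplane contains more than $n/3$ points. Then $M\setminus Z$ is a restriction of $\PG(r-1,q)$ for a prime power $q$ with $q^{r-1}\leq W(M)+n^{1-c}$.
\end{enumerate}
\end{mainthm}

The equality case of the classical theorem is therefore stable, with the natural error term.

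\begin{cor*}[Stability]
Under the hypotheses of \textup{\textbf{A}}, the matroid $M\setminus Z$ is obtained by deleting at most $W(M)-n+rn^{1-c}$ points from a direct sum of finite projective geometries and matroids of rank at most $3$.
\end{cor*}

The obstacle to a proof is that two coplanar lines of $M$ need not meet, and the proportion that do may be a negative power of $n$. The usual constructions of projective geometry therefore nearly always break down. We show in Section \ref{s:bal} that, nevertheless, a map that preserves collinearity on a dense set of points acts on almost all lines and planes. Such actions can be composed. In Section \ref{s:group} this turns partial central collineations into a group, from which we extract a field in Section \ref{s:field}. Section \ref{s:embed} constructs the embedding, and Section \ref{s:end} the direct sum decomposition.

\begin{remarks*}
\begin{enumerate}
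\item Statement \textbf{B} is a dichotomy of Beck type: in rank at least $4$, a nondegenerate matroid either has more than $n^{1+c}$ hyperplanes or is essentially a dense subset of a finite projective space.
\item The constant $c$ comes from a compactness argument, and we obtain no value for it. Kantor's conjecture on exact embeddings of hypermodular matroids (see \cite{HW}) is not settled here.
\item Several techniques are borrowed. The dimension formalism is Hrushovski's \cite{Hru}; Bays and Breuillard \cite{BB} use it to find projective geometries inside complex varieties. The passage from dilatations to translations to scalars follows Artin \cite[Chapter II]{Artin}, and writing a group element as a product of generic ones is due to Weil \cite{Weil}. The pigeonhole argument of \S\ref{ss:scalars} is familiar from sum-product theory \cite{BKT}. In \S\ref{ss:coord} we define the image of a point by intersecting the images of general lines through it, as Koll\'ar, Lieblich, Olsson and Sawin do in their generic forms of the fundamental theorem of projective geometry \cite[\S2]{KLOS}.
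\end{enumerate}
\end{remarks*}

\subsection{Conventions}
All matroids are simple. We write $\spn{\ }$ for the span, $\vee$ for the join of flats, and $xy$ for the line through $x$ and $y$. A family of flats is \emph{independent} if the rank of its join is the sum of the ranks. We use the elementary facts that $W$ is additive on direct sums and does not increase under restriction.

\section{Balanced matroids}\label{s:bal}

In this section we pass to an ultraproduct and show that the generic flats of a matroid with few hyperplanes have the sizes that they would have in a projective space.

\subsection{Coarse dimension}
We work in an ultrapower of the hereditarily finite sets $(V_\omega,\in)$ by a nonprincipal ultrafilter on $\mathbf N$. Its elements are called \emph{internal} sets. Cardinality and a global well-ordering are definable, so we may speak of the least object with a definable property. Fix an infinite integer $\xi$. The \emph{dimension} $\delta(X)$ of an internal set is the standard part of $\log|X|/\log\xi$. A subset $S\subset X$ is \emph{dense} if $\delta(S)=\delta(X)$, and \emph{negligible} otherwise.

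Parameter sets $C$ are countable. They always tacitly include a \emph{base}, which contains $\xi$ and the matroid under discussion, and which we enlarge a few times. Put
$$\delta(a/C)=\inf\{\delta(X): a\in X,\ X\text{ is definable over }C\},$$
and write $\delta(a)$ if $C$ is the base. We call $a\in X$ \emph{generic in $X$ over $C$} if $\delta(a/C,X)=\delta(X)$. A \emph{conjugate} of $a$ over $C$ is a tuple with the same type over $C$. We use the following facts without further comment; see \cite[\S2]{Hru} or \cite[\S2.1]{BB}.
\begin{enumerate}
\item We have $\delta(a,b/C)=\delta(a/C,b)+\delta(b/C)$, and $\delta(a/C)=0$ if $a$ is definable over $C$.
\item Every nonempty internal set has generic elements over any $C$. Given $C\subset C'$, every $a$ has a conjugate $a'$ over $C$ with $\delta(a'/C')=\delta(a/C)$. We say that $a'$ is \emph{free} from $C'$ over $C$. A \emph{free conjugate} of $a$ is one that is free from $a$.
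\item A definable property holds for all generic elements of $X$ if and only if it fails only on a negligible subset.
\end{enumerate}
Compactness gives two more facts. An element that is its own only conjugate over $C$ is definable over $C$. If a definable property holds for all tuples whose entries are each generic in $X$, then it holds for all tuples from some definable subset of $X$ with negligible complement.

Unless we say otherwise, a generic element or free conjugate is chosen to be so over everything chosen before it.

\subsection{Generic flats}

\begin{situation}\label{sit}
Let $M$ be an internal matroid of rank $d+1$, where $d\geq3$ is a standard integer, and let $P$ be its set of points. Assume that $\delta(P)=d$, that the set of hyperplanes has dimension at most $d$, and that every proper flat is negligible in $P$.
\end{situation}

Most of the paper is devoted to the following result, whose proof is completed in \S\ref{ss:exact}.

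\begin{thm}\label{thm:emb}
In Situation \ref{sit}, there are an internal field $\F$ with $\delta(\F)=1$ and a negligible set $Z\subset P$ such that $M\setminus Z$ is internally isomorphic to a restriction of $\PG(d,\F)$.
\end{thm}

\begin{defn}
An internal matroid of rank $m+1\geq2$, whose set of points has dimension $m$, is \emph{balanced} if for $1\leq k\leq m+1$ every generic $k$-tuple spans a flat of dimension $k-1$. Generic tuples of length at most $m+1$ are then independent. A flat of rank $k$ is \emph{generic over $C$} if it is spanned by a $k$-tuple that is generic over $C$. A \emph{generic flag} is a pair $(xy,\spn{x,y,z})$ with $(x,y,z)$ generic. A \emph{generic collinear triple} consists of a generic pair and a generic point of its line.
\end{defn}

For example, $\PG(m,\F)$ is balanced if $\delta(\F)=1$.

\begin{prop}
In Situation \ref{sit}, the matroid $M$ is balanced.
\end{prop}
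\begin{proof}
Generic $(d+1)$-tuples are bases, because proper flats are negligible.

Let $(x_0,x_1)$ be a generic pair, and put $\lambda=\delta(x_0x_1)$, the dimension of the line as a set of points. Choose successive free conjugates $x_2,\dots,x_d$ of $x_1$ over $x_0$. Each line $\ell_i=x_0x_i$ is a set of dimension $\lambda$. Choosing a point other than $x_0$ on every $\ell_i$ gives a hyperplane, and different choices give different hyperplanes. Hence $d\lambda\leq d$.

Put $X_i=\spn{x_j:j\neq i}$. These $d+1$ hyperplanes determine $(x_0,\dots,x_d)$, and each ranges over a set of dimension at most $d$. Hence $\delta(X_0/X_1,\dots,X_d)=d$. The lines $\ell_i$ are intersections of some of $X_1,\dots,X_d$, and $X_0$ is determined by one point on each of them. Thus $d\leq d\lambda$, and $\lambda=1$.

Now let $x=(x_1,\dots,x_{d+1})$ be any generic tuple. Put $F_k=\spn{x_1,\dots,x_k}$, and let $a_k$ be the dimension of the set $F_k\setminus F_{k-1}$. We claim that $a_{k+1}\geq a_k+1$. Let $\ell=x_kx_{k+1}$ and $C=(x_1,\dots,x_{k-1},\ell)$. A generic pair of points of $\ell$ has dimension $2$ over $\ell$ and determines $\ell$, so $\delta(\ell/x_1,\dots,x_{k-1})\leq2d-2$. It follows that $\delta(x_k/C)=1$. Let $t$ be a free conjugate of $x_k$ over $C$, and let $y$ be generic in $(F_{k-1}\vee t)\setminus F_{k-1}$. Then $y\in F_{k+1}\setminus F_k$, and $t$ is the only point of $\ell$ in $F_{k-1}\vee y$. Hence $\delta(y/x)=1+a_k$, which proves the claim. Since $a_1=0$ and $a_{d+1}\leq d$, we get $a_k=k-1$ for all $k$.
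\end{proof}

From now on, if a flat is written as an argument of $\delta(\,\cdot\,)$, it is regarded as a single element; its size is expressed by saying that the flat \emph{has dimension} $j$.

\begin{lem}\label{lem:flats}
Let $B$ be balanced of rank $m+1$, and let $F$ be spanned by a $k$-tuple $x$ that is generic over $C$.
\begin{enumerate}
\item[(i)] The tuple $x$ is generic in $F^k$ over $C$, and $\delta(F/C)=k(m+1-k)$.
\item[(ii)] If $j\leq k$, every $j$-tuple generic in $F$ over $C$ is generic in $B$ over $C$. In particular, $B|F$ is balanced if $k\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x'$ be $x$ with $x_i$ omitted. A generic $y\in F$ lies outside $\spn{x'}$, so it determines $F$ over $x'$. Hence $\delta(F/C,x')+k-1\leq m$, and $\delta(x_i/C,F,x')\geq k-1$. Summing over $i$ proves (i).

For (ii), let $y$ be the $j$-tuple; we may take $x$ free from $y$ over $(C,F)$. By induction $\spn{y_1,\dots,y_{j-1}}$ is negligible in $F$, so $y$ is independent. Extend it by entries of $x$ to a basis $z$ of $F$. Then $\delta(z/C)=\delta(F/C)+k(k-1)=km$.
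\end{proof}

Consequently, a generic flat of rank $k$ is generic over $C$ exactly when $\delta(F/C)=k(m+1-k)$. We also record that if a line $\ell$ of dimension $1$ passes through a point $p$ and lies in a flat $X$ of dimension $j$, then
\begin{equation}\label{eq:pencil}
\delta(\ell/p,X)\leq j-1,
\end{equation}
since a generic point of $\ell$ determines $\ell$ over $p$.

\subsection{Dense sets and generic collineations}

\begin{lem}\label{lem:sample}
Let $B$ be balanced, let $S$ be a dense $C$-definable set of points, and let $F$ be a flat of rank at least $2$ that is generic over $C$. Then $S\cap F$ is dense in $F$. In particular, $B|S$ is balanced.
\end{lem}
\begin{proof}
Let $\sigma$ be the proportion of points in $S$ and put $f=1_S-\sigma$. Choose a uniformly random pair $(x,y)$ of distinct points, and let $\mu$ be the mean of $f$ on $\ell=xy$. Given $\ell$, the pair is uniform among pairs of distinct points of $\ell$. Thus
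$$\mathbf E[f(x)f(y)\mid\ell]\geq\mu^2-\frac1{|\ell|-1}.$$
Since $f$ has mean zero, $\mathbf E[f(x)f(y)]\leq0$. The pairs with $|\ell|\leq\xi^{1/2}$ form a negligible set, so
$$\mathbf E[\mu^2]\leq\mathbf E[1/(|\ell|-1)]\leq\xi^{-\eta}$$
for some standard $\eta>0$. The probability that $|S\cap\ell|\leq\sigma|\ell|/2$ is therefore at most $4\sigma^{-2}\xi^{-\eta}\leq\xi^{-\eta/2}$. This proves the lemma for lines.

If $F$ has rank $k$, take a generic line $\ell$ of $F$ and a generic pair $(t,t')$ in $S\cap\ell$. Then $\delta(t,t'/C,F)=\delta(\ell/C,F)+2=2(k-1)$, so $S\cap F$ is dense in $F$.
\end{proof}

\begin{lem}\label{lem:span}
Let $B$ be balanced of rank $m+1$. Let $g$ be a $C$-definable injection from $B$ to an internal matroid, taking collinear triples generic over $C$ to collinear triples. Then the images of all points generic over $C$ lie in one flat of rank at most $m+1$.
\end{lem}
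\begin{proof}
We first find a flat $Y$ of rank at most $m+1$ for which $g^{-1}(Y)$ is dense. If $m=1$, take the line through the images of a generic pair. If $m>1$, let $F$ be a generic hyperplane, let $Y_0$ be the flat given by induction for $B|F$, and let $b$ be generic. Put $Y=Y_0\vee g(b)$. If $x$ is generic in $F$ and $z$ is generic on $xb$, then $g(z)\in Y$. Moreover $\delta(z/C,F,Y_0,b)=m$, since $z$ determines $x$. So $g^{-1}(Y)$ is dense.

Suppose $x$ is generic over $(C,Y)$. By Lemma \ref{lem:sample}, a generic line through $x$ contains a generic pair of points of $g^{-1}(Y)$, so $g(x)\in Y$. Suppose finally that $x$ is generic only over $C$. Take $y$ generic and $y'$ generic on $xy$. Both are generic over $(C,Y)$, so again $g(x)\in Y$.
\end{proof}

\section{The group of dilatations}\label{s:group}

In this section and the next two we are in Situation \ref{sit}. Here we construct a group of dimension $d+1$ that acts on generic lines and planes. In a projective space it would be contained in the group of collineations that fix a hyperplane pointwise.

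\subsection{Partial central collineations}
Let $H$ be a hyperplane, and let $\alpha=(o,a,a')$ be a triple of distinct collinear points with $a,a'\notin H$. Let $S_\alpha$ be the set of points $x\notin H\cup oa$ such that $ax$ meets $H$ in a point $e$ and $a'e$ meets $ox$ in a point $x'$. Put $\alpha(x)=x'$. Then $x'\neq x$, and $\alpha$ is a bijection from $S_\alpha$ to $S_{\alpha^{-1}}$, where $\alpha^{-1}=(o,a',a)$.

\begin{lem}\label{lem:exist}
There is a generic hyperplane $H$ such that, once $H$ is added to the base, each of the following occurs for some $\alpha=(o,a,a')$ and some $x\in S_\alpha$ generic in $P$ over $\alpha$:
\begin{enumerate}
\item[(i)] $\delta(o,x,\alpha(x))=2d+1$;
\item[(ii)] $o\in H$ and $\delta(o,x,\alpha(x))=2d$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $(o,a,x)$ generic and $e$ generic on $ax$. Let $C$ consist of the lines $oa$, $ox$ and the point $e$. Then $\delta(C)\leq d+2(d-1)+2=3d$, so $\delta(a,x/C)\geq1$. Let $(a',x')$ be a free conjugate of $(a,x)$ over $C$. The tuple $\kappa=(o,a,a',x,x',e)$ has dimension $3d+2$, and $e$ lies on both $ax$ and $a'x'$.

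Let $\tilde\kappa=(\tilde o,\tilde a,\dots)$ be a free conjugate of $\kappa$ over $e$. Put $H=\spn{e,\tilde o,u_1,\dots,u_{d-2}}$ with the $u_i$ generic. This is a generic hyperplane. It contains none of $a,a',\tilde a,\tilde a'$, since adjoining any one of them to the spanning tuple gives a generic $(d+1)$-tuple. As $H$ has dimension $d-1$, we have $\delta(H/\kappa)\geq d-1$ and $\delta(H/\tilde\kappa)\geq d-2$. Hence
$$\delta(\kappa/H)\geq3d+1,\qquad\delta(\tilde\kappa/H)\geq3d.$$
Over $H$, the tuple $\kappa$ is determined by $(o,a,a',x)$ and also by $(o,x,x',a)$. The triples $(o,a,a')$ and $(o,x,x')$ have dimension at most $2d+1$, so we obtain (i). The corresponding triples in $\tilde\kappa$ have dimension at most $2d$ over $H$, and we obtain (ii).
\end{proof}

Add $H$ to the base. Add also the largest power $\nu$ of $2$ such that $|S_\alpha|\geq\nu$ for both triples of the lemma. This changes no dimensions, since $\nu$ ranges over a set of logarithmic size. Let $\mathcal A$ be the definable set of all $\alpha$ with $|S_\alpha|\geq\nu$. Every such $S_\alpha$ is dense.

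\begin{lem}\label{lem:act}
Let $\alpha=(o,a,a')\in\mathcal A$ be definable over $C$, and let $F$ be a line or plane generic over $C$. There is a flat $\alpha F$ of the same rank, generic over $C$ and uniformly definable from $(\alpha,F)$, that contains the images of all generic points of $F\cap S_\alpha$. This operation is inverted by $\alpha^{-1}$ and preserves generic flags. For a generic line $\ell$ we have
$$\ell\neq\alpha\ell\subset\ell\vee o,\qquad \ell\cap H=\alpha\ell\cap H.$$
\end{lem}
\begin{proof}
A generic line $\ell$ is skew to $oa$. For $x\in\ell\cap S_\alpha$, the point $ax\cap H$ lies in $L=(a\vee\ell)\cap H$, which is a line by Lemma \ref{lem:sample}. Thus $\alpha(\ell\cap S_\alpha)$ lies in the intersection of the distinct planes $o\vee\ell$ and $a'\vee L$. This intersection is a line, and it contains $\ell\cap H$.

We can therefore apply Lemma \ref{lem:span} to $F\cap S_\alpha$. The flat it gives is spanned by the image of any generic basis of $F\cap S_\alpha$, because $\alpha$ is a definable bijection and so takes generic tuples to generic tuples. It can be defined as the flat spanned by the images of more than half of the tuples of that length. Computing with generic bases gives the claims about genericity, inverses and flags, and the inverse gives $\alpha\ell\cap H\subset\ell$. If $\alpha\ell=\ell$, then $\ell$ would contain some $x$ and $\alpha(x)$, and hence $o$.
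\end{proof}

\subsection{Germs and their centers}
A \emph{word} is a finite sequence in $\mathcal A$. By composition, a word $g$ acts on the lines and planes generic over $g$. Two words are \emph{equivalent} if they agree on all lines generic over both. Let $\Gamma$ be the group of equivalence classes.

\begin{lem}\label{lem:H}
Let $x$ be generic over $C$.
\begin{enumerate}
\item[(i)] If $e$ is generic in $H$ over $(C,x)$, then the line $xe$ is generic over $C$. Conversely, if $z$ is generic over $(C,x)$ and $xz$ meets $H$ in $e$, then $e$ is generic in $H$ over $(C,x)$. The set $S_x=\{z:xz\text{ meets }H\}$ is dense.
\item[(ii)] Let $y$ be generic over $(C,x)$, let $e$ be generic in $H$ over $(C,x,y)$, and put $X=\spn{x,y,e}$. Each of $xy$, $xe$, $ye$ forms a flag with $X$ that is generic over $C$. The set $X\cap H$ is a line, and for every word $g$ definable over $C$,
$$gX=g(xy)\vee e=g(xe)\vee(X\cap H).$$
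\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:flats}, the pair $(x,e)$ is generic over the original base, so $xe$ has dimension $1$. A generic point $z$ of $xe$ determines $e$ over $x$, and hence $\delta(z/C,x)=d$. The same count gives the converse and the density of $S_x$.

In (ii), the flags are generic by (i). The line $ye$ is generic over $(C,x)$, so by Lemma \ref{lem:sample} it has a generic point $w$ in $S_x$. Then $(xw,X)$ is a generic flag, and $xw$ meets $H$ in a point $e'\neq e$. Thus $X\cap H=ee'$. By Lemma \ref{lem:act}, the plane $gX$ contains $e$, $e'$, $g(xy)$ and $g(xe)$. Since $e\notin g(xy)$ and $e'\notin g(xe)$, the formulas follow.
\end{proof}

\begin{defn}
A point $o$ is a \emph{center} of $g\in\Gamma$ if $g\ell\subset\ell\vee o$ for all lines $\ell$ generic over $(g,o)$. The elements with center $o$ form a subgroup $\Gamma_o$.
\end{defn}

If $o\neq o'$ then a generic line $\ell$ equals $(\ell\vee o)\cap(\ell\vee o')$. Hence $\Gamma_o\cap\Gamma_{o'}=1$, and a nontrivial element has at most one center.

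\begin{lem}\label{lem:norm}
If $e$ is generic in $H$ over the word $g$, then $g$ normalizes $\Gamma_e$.
\end{lem}
\begin{proof}
For $t\in\Gamma_e$ and generic $\ell$, Lemma \ref{lem:H}(ii) gives
$$gt\ell\vee e=g(t\ell\vee e)=g(\ell\vee e)=g\ell\vee e.$$
So $gtg^{-1}\in\Gamma_e$, and the same applies to $g^{-1}$.
\end{proof}

\subsection{Rigidity}
In the next lemma it is important that the lines are only required to be generic over each word separately.

\begin{lem}\label{lem:rigid}
Let $\ell_1\neq\ell_2$ be lines through $e\in H$, each generic over the word $g$ and generic over the word $g'$. If $g\ell_i=g'\ell_i$ for $i=1,2$, then $g'g^{-1}\in\Gamma_e$.
\end{lem}
\begin{proof}
Take $x_i$ generic on $\ell_i$ and $y$ generic in $P$, and put $X_i=\spn{x_i,y,e}$. Lemma \ref{lem:H}(ii), applied once over $g$ and once over $g'$, gives
$$gX_i=g\ell_i\vee(X_i\cap H)=g'X_i.$$
The planes $X_1$ and $X_2$ are distinct, so $g(ye)=gX_1\cap gX_2=g'(ye)$. For a generic line $\ell=y_1y_2$ it follows that
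$$g\ell\vee e=g(y_1e)\vee g(y_2e)=g'\ell\vee e.\qedhere$$
\end{proof}

\begin{pg}\label{pg:code}
For $\tau=(x,e_1,e_2)$ generic in $P\times H^2$ over $g$, put $g[\tau]=(g(xe_1),g(xe_2))$. The first line passes through $e_1$. The second passes through $e_2$ and lies in the plane $g(xe_1)\vee e_2$. Thus \eqref{eq:pencil} gives
$$\delta(g[\tau]/\tau)\leq(d-1)+1=d.$$

Now take $y$ generic, and call the four lines $g(xe_i)$, $g(ye_i)$ the \emph{code} of $g$ at $(\tau,y)$. By Lemma \ref{lem:rigid}, two words with the same code at a tuple that is generic over each of them are equivalent, since $\Gamma_{e_1}\cap\Gamma_{e_2}=1$. So two words are equivalent if and only if their codes agree at more than half of all tuples. This is a definable condition on words of bounded length.

We identify each element of $\Gamma$ with the least of its shortest words. Then $\Gamma$ is an increasing union of definable sets, on which the group operations are definable. A nontrivial element defines its center, if it has one.
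\end{pg}

\begin{prop}\label{prop:group}
Every $g\in\Gamma$ has $\delta(g)\leq d+1$, and equality occurs. For every generic $e\in H$, the subgroup $\Gamma_e$ is normal. Moreover, there are a generic $e\in H$ and an element $s\in\Gamma_e$, represented by a triple in $\mathcal A$, with $\delta(s)\geq d$.
\end{prop}
\begin{proof}
By \ref{pg:code}, $g$ is definable from $(\tau,y)$ and its code. Put $X_i=\spn{x,y,e_i}$. The plane $gX_i=g(xe_i)\vee(X_i\cap H)$ is definable from $\tau$, $y$ and $g[\tau]$. The line $g(ye_1)$ lies in $gX_1$ and contains $e_1$, so it contributes dimension at most $1$. The line $g(ye_2)$ is the intersection of $gX_2$ with $g(ye_1)\vee e_2$. Hence $\delta(g)\leq d+1$.

Let $g$ be the class of a triple $\alpha$ from Lemma \ref{lem:exist}. Its center $o$ is definable from $g$. The point $\alpha(x)$ is definable from $(g,x)$, as the common point of the images of generic lines through $x$. Thus $\delta(g)\geq\delta(o,\alpha(x)/x)$. This is $d+1$ in case (i). In case (ii) it is $d$, and $o$ is generic in $H$; this gives $s$.

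Call $g$ \emph{generic over $C$} if $\delta(g/C)=d+1$. Given any $g$ and a generic $e\in H$, choose $g_1$ generic over $(g,e)$. Then $g_2=g_1^{-1}g$ is also generic over $(g,e)$. So $e$ is generic over each $g_i$, and $g=g_1g_2$ normalizes $\Gamma_e$ by Lemma \ref{lem:norm}.
\end{proof}

\section{Reconstruction of the field}\label{s:field}

In this section we find a vector space inside $\Gamma$. Let $N$ be the subgroup generated by the $\Gamma_e$ with $e$ generic in $H$. These subgroups are normal and intersect trivially in pairs, so any two distinct ones commute.

\subsection{Translations}

\begin{lem}\label{lem:one}
Let $u,g,g'\in\Gamma$ satisfy $gug^{-1}=g'ug'^{-1}$. Let $\ell$ be a line through $e\in H$, generic over $(g,u)$ and generic over $(g',u)$, with $u\ell\neq\ell$ and $g\ell=g'\ell$. Then $g'g^{-1}\in\Gamma_e$.
\end{lem}
\begin{proof}
We have $g(u\ell)=(gug^{-1})(g\ell)=g'(u\ell)$. Apply Lemma \ref{lem:rigid} to $\ell$ and $u\ell$.
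\end{proof}

\begin{lem}\label{lem:N}
\begin{enumerate}
\item[(i)] Let $t,t'\in N$, and let $\ell$ be a line through $e\in H$, generic over $t$ and generic over $t'$. If $t\ell=t'\ell$, then $t't^{-1}\in\Gamma_e$.
\item[(ii)] We have $\delta(t)\leq d$ for $t\in N$. If $e\in H$ is generic and $t\in\Gamma_e$, then $\delta(t/e)\leq1$.
\item[(iii)] If $1\neq u\in N$ is definable over $C$ and $g\in\Gamma$ is generic over $C$, then $\delta(gug^{-1}/C)\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a conjugate of the element $s$ of Proposition \ref{prop:group} that is free from $t$, $t'$, $\ell$, and the centers occurring in expressions for $t$ and $t'$. It commutes with $t$ and $t'$, and it moves $\ell$ by Lemma \ref{lem:act}. So (i) follows from Lemma \ref{lem:one}.

By (i), an element $t\in N$ is definable from $(\tau,t[\tau])$, whence $\delta(t)\leq d$. If $t\in\Gamma_e$, then $t$ is definable from $e$, $\tau$ and $t(xe_1)$ alone. This line passes through $e_1$ and lies in the plane $\spn{x,e_1,e}$, which has dimension $2$. Now \eqref{eq:pencil} proves (ii).

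In (iii), the element $u$ moves $xe_1$. Otherwise (i) would make $e_1$ the center of $u$, although $e_1$ is generic over $u$. Likewise $u$ moves $xe_2$. By Lemma \ref{lem:one}, $g$ is definable from $u$, $gug^{-1}$, $\tau$ and $g[\tau]$. Hence $\delta(g/C,gug^{-1})\leq d$.
\end{proof}

\begin{defn}
A \emph{translation} is an element $t\in\Gamma_e$ with $e$ generic in $H$ and $\delta(t)=d$. It is \emph{generic over $C$} if $\delta(t/C)=d$; its center is then generic over $C$, by Lemma \ref{lem:N}(ii). Let $T$ be the group generated by the translations.
\end{defn}

Translations exist by Proposition \ref{prop:group}.

\begin{lem}\label{lem:T}
For every $C$, the group $T$ is generated by the translations generic over $C$. It is abelian and normal in $\Gamma$.
\end{lem}
\begin{proof}
Let $t$ be a translation; we may assume $t\in C$. Choose a translation $t_2$ generic over $C$, and put $v=tt_2$. Since $\delta(v)\leq d$, we have $\delta(t,t_2/v)\geq d$. Let $(t_3,t_4)$ be a conjugate of $(t,t_2)$ over $v$, free from $(C,t_2)$. Each of $t_3,t_4$ determines the other over $v$, so both are translations generic over $C$. Finally $t=t_3t_4t_2^{-1}$.

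If $C$ contains a translation $t'$, then the centers of $t_2,t_3,t_4$ differ from that of $t'$, so $t$ commutes with $t'$. If $C$ contains $g\in\Gamma$, then each $gt_ig^{-1}$ is a translation, so $gtg^{-1}\in T$.
\end{proof}

\subsection{Scalars}\label{ss:scalars}
Write $T$ additively, and let $R\subset\operatorname{End}(T)$ be the subring generated by conjugation by elements of $\Gamma$. Every element of $R$ is given by a formal signed sum of elements of $\Gamma$, and we use such sums as parameters. The ring $R$ preserves $T\cap\Gamma_e$ for every generic $e\in H$.

\begin{lem}\label{lem:kernel}
Let $\varphi$ be a formal sum, definable over $C$, that is nonzero in $R$. If $u\in T$ and $\varphi u=0$, then $\delta(u/C)\leq1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:T} there is a translation $t$, generic over $(C,u)$, with $\varphi t\neq0$. The element $\varphi t=\varphi(t+u)$ defines the center of $t$, so $\delta(\varphi t/C)\geq d-1$. Therefore
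$$d\geq\delta(t+u/C)\geq d-1+\delta(t+u/C,t)=d-1+\delta(u/C).\qedhere$$
\end{proof}

\begin{lem}\label{lem:tf}
Let $\psi$ be any formal sum, and let $u$ be a finite tuple from $T$ that is definable over $C$. Then $\delta(\psi u/C)\leq1$. Moreover, $R$ is a domain and $T$ is a torsion-free $R$-module.
\end{lem}
\begin{proof}
Take a translation $t$ generic over $(C,\psi)$, and put $v=\psi t$. Then $\delta(v/C,t)\leq1$ by Lemma \ref{lem:N}(ii). Let $\psi'$ be a free conjugate of $\psi$ over $(C,t,v)$. Then
$$\delta(\psi,\psi',t/C)\geq2\delta(\psi/C)+d-1,$$
so $\delta(t/C,\psi,\psi')\geq d-1>1$. Since $(\psi-\psi')t=0$, Lemma \ref{lem:kernel} shows that $\psi=\psi'$ in $R$. Thus $\psi u=\psi'u$, and freeness gives $\delta(\psi u/C,t,v)=0$. Hence $\delta(\psi u/C)=\delta(\psi u/C,t)\leq1$.

Suppose that $\varphi u=0$ and $\varphi u'\neq0$ for some $u,u'\in T$ with $u\neq0$. Put $C=(\varphi,u,u')$ and $\psi=g+g'\varphi$, where $g,g'\in\Gamma$ are successively generic. Lemma \ref{lem:N}(iii) gives $\delta(\psi u/C)\geq1$ and $\delta(\psi u'/C,g)\geq1$. As $\psi u$ is definable over $(C,g)$, we get $\delta(\psi u,\psi u'/C)\geq2$, a contradiction. So every nonzero element of $R$ is injective.
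\end{proof}

\begin{prop}\label{prop:field}
There are an internal field $\F$ with $\delta(\F)=1$ and an injective homomorphism $T\to\F^d$ with the following properties. On each definable subset of $\Gamma$, it is the restriction of an internal map. For generic $e\in H$, the image of $T\cap\Gamma_e$ spans a subspace $V_e$ of linear dimension at most $1$.
\end{prop}
\begin{proof}
Fix a translation $t_0$ as a parameter, and identify $R$ with $Rt_0$. This exhibits $R$ as an increasing union of definable sets of dimension at most $1$, with definable ring operations. By Lemma \ref{lem:N}(iii), one of these sets $\Lambda$ has dimension $1$. Put $D=\Lambda-\Lambda$.

For nonzero $a,b\in R$, the map $(\lambda,\mu)\mapsto\lambda a-\mu b$ on $\Lambda^2$ has image of dimension at most $1$, so it is not injective. Thus $\lambda a=\mu b$ for some nonzero $\lambda,\mu\in D$. The same holds on the other side, so $R$ is an Ore domain. Let $\F$ be its division ring of fractions.

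Given $f=ab^{-1}\in\F$, the same argument gives $\mu a=\lambda b$ with $\lambda,\mu\in D$ and $\mu\neq0$. So $f=\mu^{-1}\lambda$. Common denominators can always be reached using multipliers in $D$, so equality, addition and multiplication of these fractions are definable. Hence $\F$ is an ultraproduct of finite division rings, and it is a field by Wedderburn's theorem. For generic $\rho\in\Lambda$, the pair $(\rho\mu,\rho\lambda)$ has dimension at most $2$, determines $f$, and has dimension at least $1$ over $f$. Thus $\delta(f)\leq1$, and $\delta(\F)=1$.

The torsion-free module $T$ embeds in $V=\F\otimes_RT$. If $t_1,\dots,t_m\in T$ are linearly independent, then the set $\Lambda t_1+\dots+\Lambda t_m$ has dimension $m$. By Lemma \ref{lem:N}(ii), we have $m\leq d$, and $m\leq1$ if all the $t_i$ lie in $\Gamma_e$.

Take $t_1,\dots,t_m$ to be a basis of $V$, and let $u\in T$ have coordinates $f_i$. The map $\Lambda^{m+1}\to\F^m$ sending $(\mu,\lambda_1,\dots,\lambda_m)$ to $(\mu f_i-\lambda_i)_i$ is not injective. So $\mu u=\sum\lambda_it_i$ for some $\mu,\lambda_i\in D$ with $\mu\neq0$, and this relation defines the coordinates of $u$. A translation generic over all these parameters is definable from its coordinates, so $m=d$.
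\end{proof}

\section{The embedding theorem}\label{s:embed}

In this section we prove Theorem \ref{thm:emb}. Put $\PP=\PG(d,\F)$, and regard $\F^d$ as a subset of $\PP$.

\subsection{Coordinates at generic points}\label{ss:coord}

\begin{pg}
Take $\alpha$ and $b\in S_\alpha$ as in Lemma \ref{lem:exist}(ii), free from the parameters of Proposition \ref{prop:field}. The center of $\alpha$ is the point where the line $b\,\alpha(b)$ meets $H$, so $\alpha(b)$ is generic over $b$. For generic $e\in H$, the triple $\alpha$ takes $be$ to $\alpha(b)e$. The exceptional $e$ therefore number at most $\xi^{d-1-\eta}$, for some standard $\eta>0$.

Let $S$ be the set of points $x\notin H$ for which some $t\in\Gamma$ satisfies the following two conditions: $t$ is represented by a triple in $\mathcal A$ with center $bx\cap H$, and $t(be)=xe$ for all but at most $\xi^{d-1-\eta}$ points $e\in H$. Let $t_x$ be the least such $t$. The set $S$ is dense, since it contains $\alpha(b)$, and $x\mapsto t_x$ is injective.

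If $x\in S$ is generic over $b$, then the center of $t_x$ is generic, so $t_x\in N$. Since $\delta(b,t_x)=2d$, Lemma \ref{lem:N}(ii) shows that $t_x$ is a translation and that $b$ is generic over $t_x$.

We now add $b$ and the parameters of Proposition \ref{prop:field} to the base, leaving $N$ and $T$ unchanged. Let $\iota(x)\in\F^d$ be the image of $t_x$. After removing a negligible set from $S$, we may assume that $\iota$ is a definable injection on $S$. Its image $Q$ is dense in $\PP$.
\end{pg}

\begin{lem}\label{lem:planes}
If $X$ is a generic plane, then any finitely many points, each generic in $X\cap S$, are mapped by $\iota$ into one plane of $\PP$.
\end{lem}
\begin{proof}
First let $\ell$ be a generic line that meets $H$ in $e$, and let $x,y$ each be generic in $\ell\cap S$. Then $e$ is generic over $x$ and generic over $y$, so $t_x(be)=\ell=t_y(be)$. Lemma \ref{lem:N}(i) gives
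\begin{equation}\label{eq:dir}
\iota(x)-\iota(y)\in V_e.
\end{equation}

Next, for generic $x$ the set $S\cap S_x$ is dense, by Lemma \ref{lem:sample} applied to a generic line $xe$. If $x$ is generic in $X$, then a generic line of $X$ is generic in $M$ over $x$. As in the proof of Lemma \ref{lem:sample}, it follows that $X\cap S\cap S_x$ is dense in $X$.

Choose $x$ generic in $X\cap S$, and then $w,w'$ generic in $X\cap S\cap S_x$, all over the given points. Put $C=(X,x,w,w')$ and $e'=xw'\cap H$. Let $\Pi$ be the plane spanned by $\iota(x),\iota(w),\iota(w')$, and let $Y=\{y\in X\cap S:\iota(y)\in\Pi\}$. Take $w_1$ generic in $xw\cap S$ and $y$ generic in $w_1e'\cap S$. Two applications of \eqref{eq:dir} give $y\in Y$. Since $y$ determines $w_1$ over $C$, we have $\delta(y/C)=2$. So $Y$ is dense in $X$.

Each given point $y_0$ is generic in $X$ over $C$. Join it to a generic point of $X\cap S\cap S_{y_0}$. The resulting line meets $H$ and is generic in $X$ over $C$, so it contains a generic pair of points of $Y$. By \eqref{eq:dir}, we have $\iota(y_0)\in\Pi$.
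\end{proof}

\begin{lem}\label{lem:lines}
The map $\iota:S\to Q$ and its inverse take generic collinear triples to collinear triples.
\end{lem}
\begin{proof}
Take a generic collinear triple in $S$, on a line $\ell$. Applying Lemma \ref{lem:planes} to a generic plane through $\ell$, we find a plane $\Pi$ containing its image. Choose $u\in S$ generic, so that $\iota(u)\notin\Pi$. Applying the lemma to $\ell\vee u$ gives a second plane containing the image, which is therefore collinear.

Thus every generic line $\ell$ defines a generic line $\iota(\ell)$ of $\PP$, containing the images of the generic points of $\ell\cap S$. Both lines have $\delta=2d-2$, so $\delta(\ell/\iota(\ell))=0$.

Now suppose that $\iota(x),\iota(y),\iota(z)$ is a generic collinear triple on a line $L$. Then $\iota(xy)=L=\iota(xz)$. If $xy\neq xz$, then $x$ is definable from these two lines, so $\delta(x/L)=0$. But $\iota(x)$ is generic on $L$.
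\end{proof}

\begin{lem}\label{lem:extend}
There is a definable extension of $\iota$ to all generic points $x\in P$ such that $\iota(x)\in\iota(xy)$ whenever $y$ is generic over $x$. The point $\iota(x)$ is generic in $\PP$.
\end{lem}
\begin{proof}
Let $(y_1,y_2,y_3)$ be generic over $x$, and put $L_i=\iota(xy_i)$. Moving $y_i$ along its line, we may assume that $y_i\in S$. Any two of the $L_i$ are coplanar, by Lemma \ref{lem:planes}. The three are not coplanar, since each $\iota(y_i)$ is generic over the other two lines. Hence they are concurrent.

So $L_1\cap L_2$ lies on $\iota(xy)$ for every $y$ generic over $(x,y_1,y_2)$. Using two such $y$, we see that this point does not depend on $(y_1,y_2)$. Call it $\iota(x)$. It is defined by a majority vote over pairs $(y_1,y_2)$, and it agrees with the old value if $x\in S$. Finally,
$$3d-2=\delta(xy_1,xy_2)=\delta(L_1,L_2)\leq\delta(\iota(x))+2(d-1).\qedhere$$
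\end{proof}

\subsection{From generic configurations to all configurations}\label{ss:exact}
We now consider tuples whose entries are each generic, but which may be in arbitrary relative position.

\begin{lem}\label{lem:rank}
Let $A$ be a finite set of generic points of $P$. If $\iota(A)$ has rank $k\leq d-1$, then $A$ has rank at most $k$.
\end{lem}
\begin{proof}
We may assume that $A$ is nonempty. Choose $u_1,\dots,u_{d-k}$ generic in $S$, and let $X$ be the hyperplane of $\PP$ spanned by $\iota(A)$ and the $\iota(u_i)$. Given $A$ and the other $u_j$, the hyperplane $X$ varies in a pencil, so $\delta(u_i/A,X)=d-1$. In particular $X\cap Q$ is dense in $X$, and $\delta(X/A)\geq1$. For $x\in A$, the point $\iota(x)$ is generic in $\PP$ and lies in $X$. Hence
$$\delta(X)\geq d+1-(d-1)=2.$$

We claim that a generic line $L$ of $X$ is generic in $\PP$. Put $\epsilon=\delta(X/L)$, so that $\delta(L)=\delta(X)+2d-4-\epsilon$. It suffices to show that $\epsilon\leq\delta(X)-2$, and we may assume that $\epsilon>0$. A free conjugate $X'$ of $X$ over $L$ is then different from $X$, and $L\subset X\cap X'$. Thus
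$$\delta(L)+2\epsilon=\delta(L,X,X')\leq2\delta(X)+2(d-3),$$
which is the required inequality.

By the claim and Lemma \ref{lem:lines}, we can apply Lemma \ref{lem:span} to $\iota^{-1}$ on $X\cap Q$. We get a flat $Y$ of $M$, of rank at most $d$, containing the preimages of all generic points of $X\cap Q$. In particular $u_i\in Y$.

Let $x\in A$, and let $v$ be generic in $xu_1\cap S$. By Lemma \ref{lem:extend}, we have $\iota(v)\in X$. Also $\delta(v/A,X)=\delta(xu_1/A,X)+1\geq d-1$. So $v\in Y$, and hence $x\in Y$.

Thus $A\cup\{u_1,\dots,u_{d-k}\}$ has rank at most $d$. Each $u_i$ is generic over $A$ and the earlier $u_j$, so it raises the rank by one. Therefore $\rk A\leq k$.
\end{proof}

\begin{pg}\label{pg:poor}
Let $Q'\subset\PG(d,q)$, and let $\rho$ be the proportion of all points that lie in a given hyperplane. The nontrivial singular values of the point-hyperplane incidence matrix equal $q^{(d-1)/2}$. Hence
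$$\sum_X\bigl(|X\cap Q'|-\rho|Q'|\bigr)^2\leq q^{d-1}|Q'|.$$
Call $X$ \emph{poor} if $|X\cap Q'|\leq\rho|Q'|/2$. If $Q'$ is dense in $\PP$, the inequality shows that the poor hyperplanes form a set of dimension at most $1$.
\end{pg}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Apply Lemma \ref{lem:rank} with $k=1$ and $k=2$. By compactness there is a definable set $P_0\subset P$ with negligible complement such that $\iota$ is injective on $P_0$, and any three points of $P_0$ with collinear images are collinear. Put $Q_0=\iota(P_0)$.

Let $X$ be a hyperplane of $\PP$ containing $\iota(x)$ for some generic $x$. Then $X\cap Q_0$ is dense in $X$. This is clear if $X$ is not poor for $Q_0$. If it is poor, then $\delta(X)\leq1$ by \ref{pg:poor}, and so $\delta(\iota(x)/X)\geq d-1$.

Lemma \ref{lem:span} gives a flat $Y$ of $M$, of rank at most $d$, containing the preimages of all generic points of $X\cap Q_0$. In fact $Y$ contains the preimage of every $p\in X\cap Q_0$. To see this, take $p'$ generic in $X\cap Q_0$. The lines of $X$ through $p$ form a set of dimension $d-2$, so $\delta(p'/X,p,pp')\geq1$. A free conjugate of $p'$ over $(X,p,pp')$ is then a second generic point of $X\cap Q_0$ on $pp'$. Hence $\iota^{-1}(p)\in Y$.

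Conversely, suppose that $w\in Y$ is generic in $P$ and $\iota(w)\notin X$. Join $\iota(w)$ to a generic point of $X\cap Q_0$, obtaining a line $L$. Then $\delta(L/X,Y,w)=d-1$, so
$$\delta(L)\geq d+(d-1)-1,$$
and $L$ is generic in $\PP$. By Lemma \ref{lem:sample}, a generic point of $L\cap Q_0$ has dimension $d$ over $(X,Y,w)$. Its preimage lies in $Y$. This is impossible, since $Y$ is a proper flat.

We have shown that a generic point lies in $Y$ if and only if its image lies in $X$. Now let $A$ consist of $d+1$ points, each generic. If $\iota(A)$ is dependent, then it lies in some $X$, so $A$ is dependent. If $\iota(A)$ is independent, then each point of $A$ is separated from the others by one of the flats $Y$, so $A$ is independent.

By compactness, $\iota$ preserves and reflects bases on a definable subset of $P_0$ with negligible complement. This subset spans $M$, and the theorem follows.
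\end{proof}

\section{The general case}\label{s:end}

In this section we remove the assumption on proper flats and prove the Main Theorem.

\subsection{Reduction to the nondegenerate case}
Let $M$ be an internal matroid of standard rank with an infinite number $n$ of points. Take $\xi=n$, and assume that the set of hyperplanes has dimension at most $1$. The same bound then holds for the hyperplanes of every flat.

\begin{defn}
A flat $E$ is a \emph{block} if it contains a dense internal set of points $S$ such that every flat not containing $E$ meets $S$ in a negligible set. We call $S$ a \emph{witness} for $E$.
\end{defn}

Every dense set $S_0$ contains a witness for some block: take a flat $E$ of least rank with $S_0\cap E$ dense. Blocks have rank at least $2$. A generic point of a witness for $E$ lies in a previously chosen flat only if that flat contains $E$.

\begin{lem}\label{lem:blocks}
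Any finite family of distinct blocks is independent.
\end{lem}
\begin{proof}
Suppose that $E_1,\dots,E_m$ is a minimal family that is not independent. Let $S_i$ be witnesses, and add all of these to the base. Put $E=E_1\vee\dots\vee E_m$. We may assume that $E_2\not\subset E_1$.

Choose generic points $u_i\in S_i$ for $2\leq i\leq m$. We claim that they are independent in the contraction $M/E_1$. This is clear if $m=2$. If $m\geq3$, minimality shows that it can fail only if
$$E_m\subset E_1\vee\spn{u_2,\dots,u_{m-1}}.$$
The same inclusion then holds with $u_2$ replaced by a free conjugate over $u_3,\dots,u_{m-1}$. Intersecting the two flats gives $E_m\subset E_1\vee\spn{u_3,\dots,u_{m-1}}$, contrary to minimality.

Using further generic points of $S_2,\dots,S_m$, extend the $u_i$ to a basis $u$ of $(M|E)/E_1$. Let $k=\rk E_1$, and choose $x_1,\dots,x_k$ generic in $S_1$. Put
$$F_j=\spn{x_i:i\neq j},\qquad X_j=F_j\vee\spn u.$$
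Each $X_j$ is a hyperplane of $E$ with $X_j\cap E_1=F_j$, so $\delta(F_j)\leq\delta(X_j)\leq1$. The $F_j$ together determine $(x_1,\dots,x_k)$, so equality holds throughout. In particular $\delta(X_1/F_1)=0$.

Each $u_i$ is generic over $F_1$, and hence over $X_1$. So $X_1\cap S_i$ is dense for $i\geq2$, and $X_1$ contains $G=E_2\vee\dots\vee E_m$. By minimality, $\rk G>\rk E-k$. Since $E_1\not\subset X_1$, adjoining $x_2,\dots,x_k$ to $G$ raises the rank at every step. Thus $\rk X_1\geq\rk E$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that \textbf{A} fails in rank $r$ for $c=1/i$, for every $i$, and let $M$ be the ultraproduct of a sequence of counterexamples. If the number $n$ of its points is standard, then almost all the counterexamples have exactly $n$ hyperplanes. They are then modular, and satisfy \textbf{A} with $Z$ empty. So $n$ is infinite, and the discussion above applies.

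By Lemma \ref{lem:blocks}, there are finitely many blocks, and the restriction of $M$ to their union is their direct sum. The complement of this union is negligible, since otherwise it would contain a witness for a block. Every proper flat of a block is negligible, since otherwise it would contain another block.

A block of rank $d+1\geq4$ therefore satisfies Situation \ref{sit} with $\xi=\lfloor n^{1/d}\rfloor$. By Theorem \ref{thm:emb}, after a negligible deletion it becomes a dense subset of some $\PG(d,\F)$. A hyperplane that is not poor contains more points of this subset than fit in a subspace of codimension $2$, so it is spanned. By \ref{pg:poor}, the remaining hyperplanes form a negligible set.

Hence the conclusion of \textbf{A} holds for $M$ with some standard $c>0$. By \L o\'s's theorem it holds, with this $c$, for almost all members of the sequence. This is a contradiction once $1/i<c$.

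In \textbf{B}, the matroid $M\setminus Z$ has more than $2n/3$ points, so it is not covered by two hyperplanes of $M$. It therefore has rank $r$ and a single summand. Finally,
$$q^{r-1}\leq W(\PG(r-1,q))\leq W(M)+n^{1-c}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $M_i$ have $n_i$ points. A projective geometry has as many points as hyperplanes. So a summand of rank at least $4$ omits at most $W(M_i)-n_i+n^{1-c}$ points of its geometry. For the other summands we have $W(M_i)-n_i\geq0$. Now add these inequalities, using $\sum W(M_i)\leq W(M)$ and $\sum n_i\geq n-n^{1-c}$, and noting that at most $r/4$ summands have rank at least $4$.
\end{proof}

\subsection{Counterexamples to stronger statements}

\begin{example}
The set $Z$ cannot be dispensed with. The direct sum of $\PG(3,q)$ and the V\'amos matroid has $n+O(1)$ hyperplanes, but it has a component of rank $4$ that is not representable over any field.
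\end{example}

\begin{example}
The summands need not fill most of their geometries. For $r\geq4$, fixed $K$ and large $q$, any subset of $\PG(r-1,q)$ of density $1/K$ has at most $Kn$ hyperplanes. This also shows that the term $W(M)-n$ in the Corollary is needed.
\end{example}

We say nothing about summands of rank $3$, where every projective plane, Desarguesian or not, has $W=n$. Our methods leave the following two questions open.

\begin{question}
How large can the exponent be? In rank $4$, suppose that $W(M)\leq n^{3/2-\epsilon}$ and that every plane has at most $n^{1-\epsilon}$ points. Does $M$ become representable after deleting $o(n)$ points?
\end{question}

\begin{question}
By \cite{BHMPW}, a matroid of rank $r$ has at least as many flats of rank $r-k$ as of rank $k$, for $k\leq r/2$. Is there an inverse theorem for this inequality when $2\leq k<r/2$?
\end{question}

\end{document}
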